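# Wrinkles along the longest chord: a generalized buckling problem on arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the buckling problem
$$\Delta^2u+\kappa^2u=-\lambda\Delta u\ \text{ in }\Omega,\qquad u=\partial_\nu u=0\ \text{ on }\partial\Omega,$$
for large $\kappa$, on general bounded domains of $\mathbb R^N$. We show that $\lambda_j=2\kappa+4\pi^2/L^2+o(1)$, where $L$ is the length of the longest chord of $\Omega$, and that the eigenfunctions concentrate on the longest chords. The eigenvalues near $2\kappa$ obey a Weyl law given by the distribution of chord lengths. When the diameter is nondegenerate, we find the next term, which oscillates with $\kappa$, and the profile of the eigenfunctions. Under symmetry assumptions, we deduce that the first eigenvalue is multiple infinitely often and that the number of nodal regions tends to infinity. Finally, the infimum of $\lambda_1-2\kappa$ over sets of unit volume is of exact order $\kappa^{-(N-1)/(N+1)}$, and the eigenfunctions of almost optimal sets live on a bounded number of long thin needles.

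## 1. Introduction

A thin film floating on a liquid wrinkles when it is compressed [11]. For a clamped film occupying a bounded open set $\Omega\subset\mathbb R^N$, $N\ge2$, the critical load and the shape at onset are the first eigenvalue and eigenfunction of
$$\Delta^2u+\kappa^2u=-\lambda\Delta u\ \text{ in }\Omega,\qquad u\in H^2_0(\Omega).\tag{1.1}$$
We denote the eigenvalues by $\lambda_1(\kappa)\le\lambda_2(\kappa)\le\cdots$. The wrinkles have wavelength about $2\pi/\sqrt\kappa$, so large $\kappa$ describes a film much larger than its wrinkles.

De Coster, Nicaise and Troestler [7] solved (1.1) on balls by means of Bessel functions. They found that, as $\kappa$ grows, the first eigenfunction is alternately radial and odd and has more and more nodal regions. Much less is known when the variables do not separate. Kawohl, Levine and Velte [10] proved that $\lambda_1\sim2\kappa$. Antunes, Buoso and Freitas [1] considered the companion problem $\Delta^2u+\alpha\Delta u=\Lambda u$. They found the second term of the expansion as $\alpha\to\infty$ on balls. For other domains, comparison with balls gave $\Lambda_1=-\alpha^2/4+O(\alpha)$. They also posed the problem of minimizing the eigenvalues at fixed volume, and observed numerically that the disk ceases to be optimal.

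Problem (1.1) is also the interior transmission problem with constant index. In that setting Colbrook and Drysdale [5] recently showed that the disk is optimal at large contrast but not at every contrast. Their Lemma 2.3 gives a lower bound of order $\kappa^{-1}$ for $\lambda_1-2\kappa$ on planar sets of unit area. For the related Swift–Hohenberg model in large rectangles, see [6].

Our aim is to determine where a film of general shape wrinkles, at which load, with what pattern, and which shapes wrinkle first.

The paper is organized as follows. Section 2 contains a transport lemma for approximate solutions of the Helmholtz equation. In Section 3 we prove the next two theorems. Let $L(A)$ be the supremum of the lengths of the segments contained in a set $A$.

**Theorem 1.1.** *Assume that $L(\Omega)=L(\overline\Omega)=:L$. For every $j\ge1$,*
$$\lambda_j(\kappa)=2\kappa+\frac{4\pi^2}{L^2}+o(1)\qquad\text{as }\kappa\to\infty .$$
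*If $\varphi$ is an associated eigenfunction with $\|\varphi\|=1$, every weak limit of $\varphi^2dx$ is an average of the measures $\frac2L\sin^2(\pi t/L)\,dt$ carried by the segments of length $L$ contained in $\overline\Omega$.*

No regularity is required. The assumption holds for every convex set, with $L$ the diameter. A rectangular film, for instance, wrinkles only along its diagonals.

We equip the set of oriented lines $l=y+\mathbb R\omega$, where $\omega\in S^{N-1}$ and $y\in\omega^\perp$, with the measure $dl=dy\,d\omega$. We set
$$\mathcal N(s)=\int\sum_{I}\Big\lfloor\frac{s|I|}{2\pi}\Big\rfloor\,dl,$$
where $I$ runs over the components of $l\cap\Omega$.

**Theorem 1.2.** *If $\Omega$ is Lipschitz, then at every continuity point $s>0$ of $\mathcal N$,*
$$\#\{j:\lambda_j(\kappa)<2\kappa+s^2\}=\Big(\frac{\sqrt\kappa}{2\pi}\Big)^{N-1}\big(\mathcal N(s)+o(1)\big).$$
*In particular, the spectra of (1.1) determine the chord length distribution of $\Omega$.*

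Section 4 is devoted to the fine structure. We write $x=(t,y)\in\mathbb R\times\mathbb R^d$ with $d=N-1$, and assume:

**(H)** The diameter $L$ of $\overline\Omega$ is attained only at the pair $(0,0)$, $(L,0)$, and the open segment joining these points lies in $\Omega$. Near them, $\Omega$ is given by $t>\gamma_0(y)+o(|y|^2)$ and $t<L-\gamma_1(y)+o(|y|^2)$ respectively, where $\gamma_0,\gamma_1$ are quadratic forms. The form $\gamma_0(y)+\gamma_1(y')-|y-y'|^2/(2L)$ is positive definite.

This says that the diameter is a nondegenerate maximum of the distance. It holds for all ellipsoids with a single longest axis and for their $C^2$-small perturbations.

Let $\mathcal H=\{\phi\in H^1(\mathbb R^d;\mathbb C):|z|\phi\in L^2\}$ and $\phi_t=e^{it\Delta/2}\phi$. For $\vartheta\in\mathbb R$, define
$$h_\vartheta(\phi)=\int_{\mathbb R^d}\Big(\gamma_0|\phi|^2+\gamma_1|\phi_L|^2-\frac L2|\nabla\phi|^2+\frac12\operatorname{Im}\big(e^{2i\gamma_0}\phi^2-e^{2i(\vartheta-\gamma_1)}\phi_L^2\big)\Big)dz .$$
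The first three terms are the Weyl quantization of $\gamma_0(z)+\gamma_1(z+L\zeta)-\frac L2|\zeta|^2$, which is positive definite. The last term is bounded on $L^2$. Hence, on $L^2(\mathbb R^d;\mathbb C)$ viewed as a *real* Hilbert space, $h_\vartheta$ has discrete spectrum $e_1(\vartheta)\le e_2(\vartheta)\le\cdots$. Each $e_j$ is continuous and $\pi$-periodic. With $k=\sqrt\kappa$, we associate with $\phi$ the beam
$$\mathcal B\phi(t,y)=k^{d/4}e^{ikt}\phi_t(\sqrt k\,y).$$

**Theorem 1.3.** *Assume (H). For every $j\ge1$,*
$$\lambda_j(\kappa)=2\kappa+\frac{4\pi^2}{L^2}+\frac{8\pi^2}{L^3\sqrt\kappa}\,e_j(L\sqrt\kappa)+o(\kappa^{-1/2}).$$
*Let $\kappa\to\infty$ with $L\sqrt\kappa\to\vartheta$ modulo $2\pi$, and let $\varphi$ be associated normalized eigenfunctions. Along a subsequence,*
$$\varphi=\frac2{\sqrt L}\sin\frac{\pi t}L\,\operatorname{Im}\mathcal B\phi+o(1)\quad\text{in }L^2(]0,L[\times\mathbb R^d),$$
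*where $\phi$ is a normalized eigenvector of $h_\vartheta$ for $e_j(\vartheta)$.*

Thus the wrinkles are perpendicular to the diameter and occupy a band of width $\kappa^{-1/4}$ around it. In Section 5 we show that the two phenomena discovered in [7] do not depend on the separation of variables.

**Theorem 1.4.** *Assume (H).*

1. *Let $\Omega$ be centrally symmetric. There is $\delta>0$ such that, for all large integers $n$, the eigenvalue $\lambda_1(\kappa)$ is simple whenever $|L\sqrt\kappa-(N-2)\frac\pi2-n\pi|\le\delta$. The first eigenfunction is then even about the centre if $n$ is even, and odd if $n$ is odd. Between two consecutive such intervals, $\lambda_1(\kappa)$ is multiple for at least one $\kappa$.*
2. *Let $N=2$, let $\Omega$ be symmetric under $y\mapsto-y$, and fix $j$. Every eigenfunction for $\lambda_j(\kappa)$ which is even or odd in $y$ has at least $(1-o(1))L\sqrt\kappa/(2\pi)$ nodal regions.*

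The bound in part 2 is the asymptotic nodal count of the radial first eigenfunctions of the disk in [7].

Section 6 deals with optimal shapes. Put $\ell=\kappa^{(N-1)/(2N+2)}$ and $\rho=\kappa^{-1/(2N+2)}$. A *needle* is a box congruent to $]0,\ell[\times]0,\rho[^{N-1}$. It has volume $1$.

**Theorem 1.5.** *There are $c,C>0$, depending only on $N$, such that for large $\kappa$*
$$c\,\kappa^{-\frac{N-1}{N+1}}\le\inf_{|\Omega|=1}\lambda_1(\kappa)-2\kappa\le C\,\kappa^{-\frac{N-1}{N+1}} .$$
*Moreover, given $M>0$ and $\epsilon\in]0,1[$, there is $n$ such that the following holds for large $\kappa$. If $|\Omega|=1$ and $\lambda_1(\kappa)-2\kappa\le M\kappa^{-(N-1)/(N+1)}$, then there are at most $n$ needles, each meeting $\Omega$ in a set of measure at least $1/n$, outside which any normalized first eigenfunction has $L^2$ norm at most $\epsilon$. In particular $\operatorname{diam}\Omega\ge\ell/n$.*

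We do not identify the best constant in Theorem 1.5. We also do not know whether the symmetry assumption can be removed from the nodal count.

Several techniques are borrowed. The trace argument behind Theorem 1.2 is close to the one used by Bulger and Pushnitski [4] for scattering phases. Beams are classical quasimodes [12]. Counting nodal regions from sign changes on an axis of symmetry is an idea used in [9]. Needles are Knapp's example; see [3] for another spectral application. The use of bilinear restriction estimates to detect concentration on tubes follows [15, 2].

Throughout, $k=\sqrt\kappa$, $P=\Delta+k^2$, $D=-i\nabla$, and $\|\cdot\|_A$ is the $L^2(A)$ norm. Elements of $H^2_0(\Omega)$ are extended by zero. For functions, $O(\cdot)$ and $o(\cdot)$ refer to the $L^2$ norm. We often omit the dependence on $k$. The results we quote are stated in the Appendix.

## 2. Preliminaries

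For $u\in H_0^2(\Omega)$ we have $\|\Delta u\|^2+\kappa^2\|u\|^2=\|Pu\|^2+2\kappa\|\nabla u\|^2$. Hence the numbers $\mu_j:=\lambda_j-2\kappa$ are the min–max values of $\|Pu\|^2/\|\nabla u\|^2$. Let $\tilde\mu_j$ be those of $\|Pu\|^2/(k^2\|u\|^2)$. Since $\big||\xi|-k\big|\le\big||\xi|^2-k^2\big|/k$, we have for $u\in H^2(\mathbb R^N)$
$$\big|\,\|\nabla u\|-k\|u\|\,\big|\le\frac{\|Pu\|}k,\qquad\text{and so}\qquad|\mu_j^{-1/2}-\tilde\mu_j^{-1/2}|\le\frac1k.\tag{2.1}$$

**Lemma 2.1.** *Let $K$ be compact and let $k\to\infty$. Suppose that $u\in H^2(\mathbb R^N)$ satisfies $\|u\|=1$ and $\limsup\|Pu\|/k\le s<\infty$, and that $u\to0$ in $L^2$ outside each neighbourhood of $K$. Then $sL(K)\ge2\pi$.*

*If equality holds and $L=L(K)$, every semiclassical measure of $u$ is an average of the measures $\frac2L\sin^2(\pi t/L)dt\otimes\delta_\omega$ carried by the segments of length $L$ and direction $\omega$ contained in $K$.*

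*Proof.* Let $m$ be a semiclassical measure, as in (A1). By the assumptions, it is a probability measure on $K\times S^{N-1}$.

For real $a\in C_c^\infty(\mathbb R^{2N})$, let $A=a^w(x,D/k)$. Then $[P,A]=2ik(\xi\cdot\nabla_xa)^w$, so that
$$\langle(\xi\cdot\nabla_xa)^wu,u\rangle=k^{-1}\operatorname{Im}\langle Au,Pu\rangle .$$
In the limit, $|\int\omega\cdot\nabla_xa\,dm|\le s\,(\int a^2dm)^{1/2}$. Therefore $\omega\cdot\nabla_xm=bm$ for some $b$ with $\int b^2dm\le s^2$.

Disintegrate $m=\int m_l\,d\nu(l)$ over the oriented lines. For $\nu$-almost every $l$ we get $m_l'=bm_l$. Thus $m_l=p^2dt$ with $p\in H^1(\mathbb R)$, $p\geq 0$, and $\int b^2dm_l=4\int p'^2$. Each component of $\{p>0\}$ is a segment contained in $K$. Wirtinger's inequality on these components gives $s^2\ge\int b^2dm\ge4\pi^2/L(K)^2$. Equality forces every component to have length $L(K)$ and $p$ to be a sine on it. ∎

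In particular, for a fixed $\Omega$ and large $k$,
$$k\|u\|+\|\nabla u\|\le C\|Pu\|\qquad\text{for all }u\in H_0^2(\Omega).\tag{2.2}$$

## 3. Eigenvalues and chords

*Proof of Theorem 1.1.* Lemma 2.1 gives $\liminf\tilde\mu_1\ge4\pi^2/L^2$.

Conversely, take a compact segment $[0,L']\times\{0\}\subset\Omega$, in suitable coordinates, with $L'$ close to $L$. Let $u=e^{ikt}a(t)b(y)$, where $a\in C_c^\infty(]0,L'[)$ and $b$ ranges over a $j$-dimensional space of test functions supported near $0$. Then $Pu=2ike^{ikt}a'b+O(1)$. Hence $\limsup\tilde\mu_j\le4\|a'\|^2/\|a\|^2$, which can be made arbitrarily close to $4\pi^2/L^2$.

We conclude by (2.1) and the equality case of Lemma 2.1. ∎

For the Weyl law, we replace the boundary conditions by a potential. Let $\chi\in C_c^\infty(\mathbb R^N;[0,1])$ and $M>s^2$. Let $n_k$ be the number of eigenvalues below $s^2$ of $k^{-2}P^2+M(1-\chi)$ on $L^2(\mathbb R^N)$. Let $n_l^<$ (resp. $n_l^\le$) be the number of eigenvalues $<s^2$ (resp. $\le s^2$) of $-4\partial_t^2+M(1-\chi)$ on the line $l$.

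**Lemma 3.1.** *We have*
$$\int n_l^<\,dl\le\liminf_{k\to\infty}(2\pi/k)^dn_k\le\limsup_{k\to\infty}(2\pi/k)^dn_k\le\int n_l^\le\,dl .$$

*Proof.* Put $V=M\chi$, $E=M-s^2$ and $F(\sigma)=(4\sigma^2+E)^{-1}$. By the Birman–Schwinger principle, $n_k$ counts the eigenvalues $>1$ of $V^{1/2}(k^{-2}P^2+E)^{-1}V^{1/2}$. Likewise, $n_l^<$ and $n_l^\le$ count the eigenvalues $>1$ and $\ge1$ of $V^{1/2}F(D_t)V^{1/2}$ on $l$. Moreover $(k^{-2}P^2+E)^{-1}-F(|D|-k)\to0$ in norm.

Let $F_1\in C_c(\mathbb R)$ be nonnegative with $\|F-F_1\|_\infty\le\epsilon$. For $p\ge1$, with cyclic indices,
$$\operatorname{Tr}\big(VF_1(|D|-k)\big)^p=(2\pi)^{-Np}\int\prod_{i=1}^p\hat V(\xi_i-\xi_{i+1})F_1(|\xi_i|-k)\,d\xi_1\cdots d\xi_p .$$
Write $\xi_1=(k+\sigma)\omega$ and $\xi_i=\xi_1+\zeta_i$. Then $|\xi_i|-k\to\sigma+\zeta_i\cdot\omega$. We apply dominated convergence, and then integrate out the components of the $\zeta_i$ orthogonal to $\omega$. This gives
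$$(2\pi/k)^d\operatorname{Tr}\big(VF_1(|D|-k)\big)^p\to\int\operatorname{Tr}_{L^2(l)}\big(VF_1(D_t)\big)^p\,dl .$$

The operators involved are uniformly bounded. Hence the normalized eigenvalue counting measures converge weakly away from $0$. Replacing $F$ by $F_1$ moves the eigenvalues by at most $M\epsilon$. It remains to let $\epsilon\to0$. ∎

*Proof of Theorem 1.2.* By (2.1) we may count the $\tilde\mu_j$. Since $\Omega$ is Lipschitz, almost every line meets $\partial\Omega$ only transversally and at points of differentiability. For such a line, $l\cap\Omega$ is the interior of $l\cap\overline\Omega$ in $l$.

*Upper bound.* If $\chi=1$ on $\overline\Omega$, then $\#\{j:\tilde\mu_j<s^2\}\le n_k$. Let $M\uparrow\infty$ and $\chi\downarrow1_{\overline\Omega}$. The eigenvalues on $l$ increase to the Dirichlet eigenvalues $4\pi^2j^2/|I|^2$ of the components $I$ of $l\cap\Omega$. Hence $\int n_l^\le dl\to\mathcal N(s)$.

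*Lower bound.* Let $\Omega'\Subset\Omega$ be open. Take $\chi,\zeta\in C_c^\infty(\Omega;[0,1])$ with $\chi=1$ on $\Omega'$ and $\zeta=1$ on $\operatorname{supp}\chi$. On a space of dimension $n_k$ we have
$$\|Pu\|\le sk\|u\|,\qquad\|u\|_{\{\chi=0\}}\le sM^{-1/2}\|u\| .$$
An integration by parts gives
$$\int|\nabla\zeta|^2|\nabla u|^2\le C\|u\|_{\{\chi=0\}}(\|\Delta u\|+\|\nabla u\|)\le Ck^2M^{-1/2}\|u\|^2 .$$
Hence $\|P(\zeta u)\|\le k(s+CM^{-1/4}+C/k)\|u\|$, while $\|\zeta u\|\ge(1-sM^{-1/2})\|u\|$.

Given $s'>s$, it follows that $\#\{j:\tilde\mu_j<s'^2\}\ge n_k$ when $M$ and $k$ are large. On the other hand, $n_l^<$ is at least the number of Dirichlet eigenvalues $<s^2$ of $-4\partial_t^2$ on $l\cap\Omega'$. We let $\Omega'\uparrow\Omega$, and then $s\uparrow s'$. This gives the lower bound at every continuity point $s'$.

Finally, let $\Gamma(r)$ be the measure of the set of chords of length at least $r$. Then $\mathcal N(s)=\sum_{j\ge1}\Gamma(2\pi j/s)$ is a finite sum, and Möbius inversion recovers $\Gamma$. ∎

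**Remark 3.2.** The eigenvalues of the problem studied in [1] are $\Lambda_j=-\alpha^2/4+\kappa\tilde\mu_j$ with $\kappa=\alpha/2$. Theorem 1.1 gives $\Lambda_j=-\alpha^2/4+2\pi^2\alpha/L^2+o(\alpha)$. Theorem 1.5 shows that $\inf_{|\Omega|=1}\Lambda_1+\alpha^2/4$ is of exact order $\alpha^{2/(N+1)}$.

## 4. Eigenvalues and eigenfunctions for a nondegenerate diameter

In this section we assume (H), and $k\to\infty$ with $kL\to\vartheta$ modulo $2\pi$. The set $\Omega$ lies in the slab $\Sigma=]0,L[\times\mathbb R^d$, and $\overline\Omega$ meets $\partial\Sigma$ only at the ends of the diameter. For real $u$, put
$$Q(u)=\|Pu\|^2-\mu_*\|\nabla u\|^2,\qquad\mu_*=4\pi^2/L^2 .$$
We shall show that $kQ$ converges to $\frac4Lh_\vartheta$ in the variational sense.

### 4.1. Decomposition in the slab

Fix a small $\epsilon>0$. Constants $C$ do not depend on $\epsilon$, whereas $c_\epsilon$ and $C_\epsilon$ may. Take smooth even functions $\chi_1,\chi_2\ge0$ on $\mathbb R^d$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1(\eta)=1$ for $|\eta|\le\epsilon/2$ and $\chi_1(\eta)=0$ for $|\eta|\ge\epsilon$. We write $\chi_i$ also for $\chi_i(D_y/k)$. Set $u_i=\chi_iu$ and $f_i=Pu_i$. Then $Q(u)=Q(u_1)+Q(u_2)$.

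Call a function $v(y)$ *admissible* if its Fourier transform is supported in $|\eta|\le\epsilon k$. On such functions, let $\tau=(k^2-|D_y|^2)^{1/2}$ and $\Theta=|D_y|/\tau$. Both operators preserve real functions. Let $\mathsf c_j=\sqrt{2/L}\cos(j\pi t/L)$ and $\mathsf s_j=\sqrt{2/L}\sin(j\pi t/L)$. For admissible $v$, define on $\Sigma$
$$w=e^{it\tau}v,\qquad F_v=2\mathsf c_1\operatorname{Re}w,\qquad U_v=\tfrac L\pi\mathsf s_1\operatorname{Im}(\tau^{-1}w).$$
Integrating by parts in $t$ on the Fourier side, we find
$$X(v):=\|F_v\|^2-2\|v\|^2=2\operatorname{Re}\int_\Sigma\mathsf c_1^2w^2=\frac2L\operatorname{Im}\Big[\int w\,\tau^{-1}w\,dy\Big]_{t=0}^{t=L}+O(k^{-2}\|v\|^2).\tag{4.1}$$
We split $\Sigma$ into $\Sigma_{\rm mid}=\{\epsilon<t<L-\epsilon\}$ and its complement $\Sigma_{\rm end}$.

**Lemma 4.1.** *Let $u\in H^2_0(\Omega)$ be real with $\|Pu\|=O(1)$. Put $v=\int_0^L\mathsf c_1e^{-it\tau}f_1\,dt$ and $G=f_1-F_v$. For a constant $C_0$ independent of $\epsilon$,*
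$$Q(u_1)\le\|G\|^2-2\|\Theta v\|^2-X(v)+O(k^{-2}),\tag{4.2}$$
$$Q(u_1)\ge\tfrac14\|G\|^2_{\Sigma_{\rm mid}}+(1-C_0\epsilon)\|G\|^2_{\Sigma_{\rm end}}-2\|\Theta v\|^2-X(v)-O(k^{-2}),\tag{4.3}$$
$$k\|u_1-U_v\|\le C\|G\|+O(k^{-1}).\tag{4.4}$$

*Proof.* Let $b=e^{-it\tau}(\tau u_1-i\partial_tu_1)$. This function vanishes at $t=0$ and $t=L$, and
$$b'=-ie^{-it\tau}f_1,\qquad u_1=\operatorname{Re}(e^{it\tau}\tau^{-1}b).$$
Hence $b=\sum_{j\ge1}b_j\mathsf s_j$, where $b_j=-\frac{iL}{j\pi}v_j$ and $v_j=\int_0^L\mathsf c_je^{-it\tau}f_1dt$. Note that $v_1=v$. Put
$$S=2\sum_{j\ge2}j^{-2}\|k\tau^{-1}v_j\|^2,\qquad b^\perp=b-b_1\mathsf s_1 .$$
Then $k\|u_1-U_v\|\le C\|b^\perp\|\le CS^{1/2}$.

We have $\|\tau^{-1}b\|^2=2\|u_1\|^2-\langle f_1,\tau^{-2}u_1\rangle$ and $\|\nabla u_1\|^2=k^2\|u_1\|^2-\langle f_1,u_1\rangle$. With $m=\frac12k^2\tau^{-2}-1$, these identities give
$$\|\nabla u_1\|^2=\tfrac12\|k\tau^{-1}b\|^2+\operatorname{Re}\langle ib',m\tau^{-1}b\rangle .$$
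The last term vanishes when $b$ is replaced by $b_1\mathsf s_1$. After an integration by parts, it is therefore $O(k^{-1}\|b^\perp\|)$. Since $k^2\tau^{-2}=1+\Theta^2$, we obtain
$$\mu_*\|\nabla u_1\|^2=2\|v\|^2+2\|\Theta v\|^2+S+O(k^{-1}S^{1/2}).$$
As $\langle f_1,F_v\rangle=2\|v\|^2$, we also have $\|f_1\|^2=\|G\|^2+2\|v\|^2-X(v)$. Thus
$$Q(u_1)=\|G\|^2-2\|\Theta v\|^2-X(v)-S+O(k^{-1}S^{1/2}),\tag{4.5}$$
which gives (4.2).

The quantity $S^{1/2}$ is a seminorm of $f_1=G1_{\Sigma_{\rm mid}}+G1_{\Sigma_{\rm end}}+F_v$. We estimate the three contributions.

- By Bessel's inequality, the first is at most $(2-2\epsilon^2)^{-1/2}\|G\|_{\Sigma_{\rm mid}}\le\frac34\|G\|_{\Sigma_{\rm mid}}$.
- By the Cauchy–Schwarz inequality in $t$, the second is at most $C\sqrt\epsilon\,\|G\|_{\Sigma_{\rm end}}$.
- We have $e^{-it\tau}F_v=\mathsf c_1v+\mathsf c_1e^{-2it\tau}\bar v$. The first summand is orthogonal to $\mathsf c_j$ for $j\ge2$. The second has a primitive which is uniformly $O(k^{-1})$. Integrating by parts and using Bessel's inequality for $(\mathsf s_j)$, we see that the third contribution is $O(k^{-1})$.

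These bounds and (4.5) give (4.3) and (4.4). ∎

### 4.2. The cost of the two ends

By (H), there is $\delta=\delta(\epsilon)>0$, tending to $0$ with $\epsilon$, such that in $\Omega$
$$t\le\epsilon\Rightarrow t\ge(1-\delta)\gamma_0(y),\qquad L-t\le\epsilon\Rightarrow L-t\ge(1-\delta)\gamma_1(y).\tag{4.6}$$
Fix a smooth nondecreasing function $\beta$ with $\beta(r)=r$ for $r\le1/2$, $\beta(r)\le\min(r,1)$, and $\beta$ constant on $[1,\infty[$. Put $g_i=\epsilon\beta\big((1-2\delta)\gamma_i/\epsilon\big)$. Then $0\le g_i\le\epsilon$ and $|\nabla g_i|\le C\sqrt\epsilon$. The set
$$\mathcal O=\{0<t<g_0(y)\}\cup\{L-g_1(y)<t<L\}$$
lies in $\Sigma_{\rm end}\setminus\Omega$. For admissible $v$, define
$$Y(v)=\int\big(g_0|v|^2+g_1|e^{iL\tau}v|^2\big)dy,\qquad q_k(v)=k\Big((1-C_0\epsilon)\|F_v\|_{\mathcal O}^2-2\|\Theta v\|^2-X(v)\Big).$$

**Lemma 4.2.** *There is $c>0$ such that, for small $\epsilon$, large $k$ and all admissible $v$,*
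$$q_k(v)\ge ck\big(Y(v)+\|\Theta v\|^2\big)-C_\epsilon\|v\|^2 .$$

*Proof.* Let $\mathcal O_0=\{0<t<g_0\}$, $T=\int_{\mathcal O_0}|w|^2$ and $Y_0=\int g_0|v|^2$. Write $\partial_tw=ikw+kr$. For each $t$, we have $\|r(t)\|\le\epsilon\|\Theta v\|$ and $\|\nabla_yw(t)\|\le k\|\Theta v\|$.

Since $Pw=0$, the field $\mathbf j=k^{-1}\operatorname{Im}(\bar w\nabla w)$ is divergence free. Its first component is $\mathbf j_t=|w|^2+\operatorname{Im}(\bar wr)$. Testing with $(g_0(y)-t)_+$ gives
$$\int_{\mathcal O_0}(\mathbf j_t-\nabla g_0\cdot\mathbf j_y)=\int g_0\,\mathbf j_t(0,y)\,dy .$$
As $\mathcal O_0$ has thickness at most $\epsilon$, it follows that $|T-Y_0|\le C\epsilon(\sqrt T+\sqrt{Y_0})\|\Theta v\|$. That is,
$$|\sqrt T-\sqrt{Y_0}|\le C\epsilon\|\Theta v\| .$$

Next we integrate the identities $\partial_t(w^2)=2ikw^2+2kwr$ and $\partial_t|w|^2=2k\operatorname{Re}(\bar wr)$ over $\mathcal O_0$. The second one bounds the boundary term at $t=g_0(y)$ that arises from the first. This gives
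$$\Big|\int_{\mathcal O_0}w^2\Big|\le\frac{\|v\|^2}k+2\int_{\mathcal O_0}|wr|\le\frac{\|v\|^2}k+C\epsilon\sqrt T\,\|\Theta v\| .$$
On $\Sigma_{\rm end}$ we have $F_v^2\ge\frac4L(1-C\epsilon)(|w|^2+\operatorname{Re}w^2)$. The other end is treated in the same way, and we obtain
$$\|F_v\|_{\mathcal O}^2\ge\tfrac4L(1-C\epsilon)Y(v)-C\epsilon\|\Theta v\|^2-Ck^{-1}\|v\|^2.\tag{4.7}$$

By (H), there is $c_1>0$ such that $\gamma_0(y)+\gamma_1(y+L\zeta)\ge(1+2c_1)\frac L2|\zeta|^2$. Each $g_i$ either equals $(1-2\delta)\gamma_i$ or is at least $\epsilon/2$. Hence, for small $\epsilon$,
$$g_0(y)+g_1(y+L\zeta)\ge(1+c_1)\tfrac L2|\zeta|^2\qquad\text{for all }y\text{ and all }|\zeta|\le3\epsilon .$$
We take $\zeta=\eta/\sqrt{1-|\eta|^2}$ and multiply by a nonnegative cutoff in $\eta$, equal to $1$ near $\{|\eta|\le\epsilon\}$ and supported in $\{|\eta|\le2\epsilon\}$. Egorov's theorem and the sharp Gårding inequality (A2) then yield
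$$\tfrac2LY(v)\ge(1+c_1)\|\Theta v\|^2-C_\epsilon k^{-1}\|v\|^2 .$$
We conclude by (4.7) and the bound $|X(v)|\le Ck^{-1}\|v\|^2$. ∎

### 4.3. Passage to the limit

Write $v^\Phi(y)=k^{d/4}\Phi(\sqrt k\,y)$. Since $\sqrt{k^2-k|\zeta|^2}-k\to-|\zeta|^2/2$, the following two facts hold.

- If $v^\Phi$ is admissible and $\Phi\to\phi$ in $L^2$, then $e^{it\tau}v^\Phi-\mathcal B\phi\to0$ in $L^2_y$, uniformly for $t\in[0,L]$.
- Let $\mathcal D=\{\psi:\hat\psi\in C_c^\infty\}$, which is dense in $\mathcal H$. If $\psi\in\mathcal D$, then $e^{it\tau}v^\psi=k^{d/4}e^{ikt}W(t,\sqrt k\,y)$, where $W\to\psi_t$ in $C^\infty([0,L];\mathcal S)$.

For $r>0$, define the continuous quadratic forms on $\mathcal H$
$$\mathcal I_r(\phi)=\frac8L\int\Big(\int_0^{r\gamma_0(z)}\big(\operatorname{Re}e^{is}\phi\big)^2ds+\int_0^{r\gamma_1(z)}\big(\operatorname{Re}e^{i(\vartheta-s)}\phi_L\big)^2ds\Big)dz,$$
$$\mathcal I'(\phi)=2\|\nabla\phi\|^2+\frac2L\operatorname{Im}\int\big(e^{2i\vartheta}\phi_L^2-\phi^2\big)dz .$$
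Computing the inner integrals shows that
$$\mathcal I_1-\mathcal I'=\tfrac4Lh_\vartheta.\tag{4.8}$$
We use (4.1) and the variables $z=\sqrt k\,y$ and $s=kt$, or $s=k(L-t)$ at the other end. For $\psi\in\mathcal D$ we find
$$k\|F_{v^\psi}\|_{\mathcal O}^2\to\mathcal I_{1-2\delta}(\psi),\qquad k\big(2\|\Theta v^\psi\|^2+X(v^\psi)\big)\to\mathcal I'(\psi).\tag{4.9}$$

The associated bilinear forms also converge if one argument is $v^\psi$ and the other is an admissible $v^\Phi$, with $\Phi\to\phi\in\mathcal H$ in $L^2$. For the first form this follows by dominated convergence in $s$, because the $L^2_z$ norm of $W$ on $\{\gamma_i>s\}$ decays rapidly in $s$, uniformly in $k$ and $t$.

**Proposition 4.3.** *Let $u\in H_0^2(\Omega)$ be real, with $\|Pu\|=1$ and $Q(u)\le M/k$. Along a subsequence, there is $\phi\in\mathcal H$, called the profile of $u$, such that $\|\phi\|^2=\frac12$ and*
$$Pu=2\mathsf c_1\operatorname{Re}\mathcal B\phi+o(1),\qquad ku=\tfrac L\pi\mathsf s_1\operatorname{Im}\mathcal B\phi+o(1),\qquad\|\nabla_yu\|=O(k^{-1/2}).\tag{4.10}$$
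*Moreover $\liminf kQ(u)\ge\frac4Lh_\vartheta(\phi)$.*

*Proof. Step 1: oblique frequencies.* We claim that $Q(u_2)\ge c_\epsilon\|f_2\|^2-k^{-2}$ for large $k$.

Otherwise, along a subsequence, $\mu_*\|\nabla u_2\|^2\ge(1-o(1))\|f_2\|^2+k^{-2}$. By (2.1), this gives $\|u_2\|\ge ck^{-2}$ and $\limsup\|f_2\|/(k\|u_2\|)\le2\pi/L$. The operator $1-\chi_2$ is a convolution in $y$ with a Schwartz kernel at scale $1/k$. Hence $u_2=O(k^{-\infty})$ outside each neighbourhood of $\overline\Omega$.

Lemma 2.1 then applies to $u_2/\|u_2\|$, with equality. It forces the semiclassical measure to live on the directions $\pm(1,0)$. This is impossible, since $\chi_2$ vanishes near $\eta=0$.

*Step 2: the ends.* Consider a point $(t,y)\in\mathcal O$ at distance at least $k^{-3/2}$ from $\partial\Sigma$. By (4.6), every $(t,y')\in\Omega$ satisfies $|y-y'|\ge c_\epsilon k^{-3/4}$. Hence $f_1=O(k^{-\infty})$ on this part of $\mathcal O$. The rest of $\mathcal O$ contributes $O(k^{-3/2})$ to $\|F_v\|^2$. Therefore
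$$\|G\|_{\Sigma_{\rm end}}^2\ge\|F_v\|_{\mathcal O}^2-o(k^{-1}).$$
With (4.3) and Step 1, we get
$$kQ(u)\ge q_k(v)+\tfrac k4\|G\|^2_{\Sigma_{\rm mid}}+c_\epsilon k\|f_2\|^2-o(1).\tag{4.11}$$

*Step 3: compactness.* By (4.11) and Lemma 4.2, the quantities $Y(v)$, $\|\Theta v\|^2$, $\|G\|^2_{\Sigma_{\rm mid}}$ and $\|f_2\|^2$ are $O(k^{-1})$. By (4.3), so is $\|G\|^2$. By Step 1 and (2.1), so are $\|\nabla u_2\|^2$ and $k^2\|u_2\|^2$.

Write $v=v^\Phi$. Then $\Phi$ is bounded in $H^1$, and $\int\min(|z|^2,\epsilon k)|\Phi|^2$ is bounded. A subsequence therefore converges in $L^2$ to some $\phi\in\mathcal H$. Now (4.10) follows from $Pu=F_v+o(1)$ and (4.4). For its last assertion, note that $u_1-U_v$ is admissible for each $t$.

By the Riemann–Lebesgue lemma,
$$\langle2\mathsf c_1\operatorname{Re}\mathcal B\phi,\,2\mathsf c_1\operatorname{Re}\mathcal B\phi'\rangle\to2\operatorname{Re}\langle\phi,\phi'\rangle.\tag{4.12}$$
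Hence $\|\phi\|^2=\frac12$. Also, (4.10) determines $\phi$, so $\phi$ does not depend on $\epsilon$.

*Step 4: lower semicontinuity.* By Lemma 4.2, the form $\tilde q_k=q_k+C_\epsilon\|\cdot\|^2$ is nonnegative. Hence $\tilde q_k(v)\ge2\tilde q_k(v,v^\psi)-\tilde q_k(v^\psi)$ for all $\psi\in\mathcal D$. We let $k\to\infty$, using (4.9) and its bilinear version, and then let $\psi\to\phi$ in $\mathcal H$. With (4.11), this gives
$$\liminf kQ(u)\ge(1-C_0\epsilon)\mathcal I_{1-2\delta}(\phi)-\mathcal I'(\phi).$$
It remains to let $\epsilon\to0$ and to use (4.8). ∎

**Proposition 4.4.** *Let $r>1$. For $\psi\in\mathcal D$ and large $k$, there are real functions $u^\psi\in H_0^2(\Omega)$, depending $\mathbb R$-linearly on $\psi$, such that*
$$Pu^\psi=2\mathsf c_1\operatorname{Re}\mathcal B\psi+o(1),\qquad kQ(u^\psi)\le\mathcal I_r(\psi)-\mathcal I'(\psi)+o(1).$$
*The estimates are uniform on bounded subsets of finite-dimensional subspaces of $\mathcal D$.*

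*Proof.* For small $r_0>0$, the set $\Omega'=\{|y|<r_0,\ r\gamma_0(y)<t<L-r\gamma_1(y)\}$ is contained in $\Omega$. Let $U=U_{v^\psi}$ and $F=F_{v^\psi}$. A direct computation gives $PU=F-(\pi/L)^2U=F+O(k^{-1})$.

We correct the Cauchy data of $U$ on the two curved ends of $\Omega'$. Let $A_i(y)$ be the value of $k^2e^{-ikt}(U-ik^{-1}\partial_tU)$ on the end number $i$. There, $k\mathsf s_1=O(|z|^2)$, and $e^{ikt}$ equals $e^{ir\gamma_0(z)}$ or $e^{ikL-ir\gamma_1(z)}$. Hence $A_i=k^{d/4}\alpha_i(\sqrt k\,y)$, where $\alpha_i$ and its derivatives decay rapidly on $|z|<r_0\sqrt k$, uniformly in $k$.

Let $\zeta_i(t)$ be a smooth cutoff, equal to $1$ near the end $i$ and to $0$ near the other end. The function
$$R_i=k^{-2}\zeta_i(t)\operatorname{Re}\big(e^{ikt}A_i(y)\big)$$
has the same Cauchy data as $U$ on the end $i$, and $PR_i=O(k^{-1})$. Take an even cutoff $\zeta\in C_c^\infty(\{|y|<r_0\})$ equal to $1$ near $0$, and set
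$$u^\psi=1_{\Omega'}\,\zeta(y)\,(U-R_0-R_1)\in H_0^2(\Omega).$$

Then $Pu^\psi=F-Z+O(k^{-1})$, where $Z=1_{\Sigma\setminus\Omega'}F$. As in (4.9), we have $k\|Z\|^2\to\mathcal I_r(\psi)$. Moreover $\int_0^L\|Z(t)\|dt=O(k^{-1})$. In the notation of Lemma 4.1, it follows that
$$v=v^\psi+O(k^{-1}),\qquad G=-\chi_1Z+O(k^{-1}),\qquad f_2=-\chi_2Z+O(k^{-1}).$$
From (4.2) and $Q(u_2)\le\|f_2\|^2$ we obtain
$$Q(u^\psi)\le\|Z\|^2-2\|\Theta v^\psi\|^2-X(v^\psi)+O(k^{-3/2}).$$
We conclude by (4.9). ∎

*Proof of Theorem 1.3.* The numbers $1-\mu_*/\mu_j$ are the min–max values of $Q(u)/\|Pu\|^2$. We apply Proposition 4.4 to $j$-dimensional subspaces of $\mathcal D$ and let $r\to1$. By (4.8) and (4.12),
$$\limsup k(1-\mu_*/\mu_j)\le\tfrac2Le_j(\vartheta).$$

Conversely, take the first $j$ eigenfunctions, normalized so that their images under $P$ are orthonormal. Proposition 4.3 applies to them and to their normalized linear combinations. By (4.12), their profiles $\phi^{(1)},\dots,\phi^{(j)}$ are orthogonal for the real scalar product, and the profile of a combination is the combination of the profiles. The min–max principle for $h_\vartheta$ then gives $\liminf k(1-\mu_*/\mu_j)\ge\frac2Le_j(\vartheta)$.

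Every sequence $k\to\infty$ has a subsequence along which $kL$ converges modulo $2\pi$, and $e_j$ is continuous. The expansion follows.

Finally, $h_\vartheta(\phi^{(i)})\le e_i(\vartheta)\|\phi^{(i)}\|^2$ for each $i$. By orthogonality and induction, $\phi^{(i)}$ is an eigenvector for $e_i(\vartheta)$. The description of $\varphi$ is then given by (4.10). ∎

## 5. Multiplicity and nodal properties

Suppose first that $\Omega$ is centrally symmetric. The centre is $(L/2,0)$. After a rotation in $y$, we have $\gamma_0=\gamma_1=\gamma=\frac12\sum a_iy_i^2$, and (H) means that $a_iL>2$. Define $r_i>0$ by $\cosh r_i=a_iL-1$. On $L^2(\mathbb R^d;\mathbb C)$, consider
$$K(s)=\sum_i\frac{\sinh r_i}2(-\partial_i^2+X_i^2)-\frac12\big(e^{-is}T+e^{is}T^*\big),$$
where $T\psi(X)=e^{\sum r_i/2}\psi(e^{r_1}X_1,\dots,e^{r_d}X_d)$ is a unitary dilation. Let $\vartheta_*=(N-2)\pi/2$.

**Lemma 5.1.** *The form $h_\vartheta$ is the orthogonal sum of its restrictions to the profiles of even functions and of odd functions. Their spectra, with multiplicities, are those of $K(\vartheta-\vartheta_*)$ and $K(\vartheta-\vartheta_*+\pi)$ respectively.*

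*Proof.* Put $\psi=e^{i\vartheta/2}\phi_{L/2}$ and $J\psi(z)=\bar\psi(-z)$. The central symmetry acts on profiles by $\psi\mapsto-J\psi$. With $b_i=\frac L4(a_iL-2)$ and $H=\sum(a_iz_i^2-b_i\partial_i^2)$, we have
$$h_\vartheta=\langle H\psi,\psi\rangle+\tfrac12\big(n(\psi)+n(J\psi)\big),\qquad n(\psi)=\operatorname{Im}\Big(e^{-i\vartheta}\int e^{2i\gamma}\psi_{-L/2}^2\Big).$$
This form is invariant under $J$, so it splits.

Let $U$ be the composition of $e^{-iL\Delta/4}e^{2i\gamma}e^{-iL\Delta/4}$ with the reflection $z\mapsto-z$. If $J\psi=\pm\psi$, then
$$h_\vartheta=\langle H\psi,\psi\rangle\pm\operatorname{Im}\big(e^{-i\vartheta}\langle U\psi,\psi\rangle\big).$$
Since $JUJ=U^*$, the complex operators $H\pm\operatorname{Im}(e^{-i\vartheta}U)$ commute with $J$. Their spectra, with multiplicities, are therefore those of their restrictions to the real subspaces $\{J\psi=\pm\psi\}$.

The operator $U$ is a product of metaplectic operators in the separate variables [8, Ch. 4]. We drop the index $i$. Each factor quantizes the map
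$$(z,\zeta)\mapsto(z\cosh r-2b\zeta,\ \zeta\cosh r-2az),\qquad\text{where }\sinh r=2\sqrt{ab}.$$
In the symplectic coordinates
$$X=\frac{\sqrt a\,z+\sqrt b\,\zeta}{\sqrt{\sinh r}},\qquad\Xi=\frac{\sqrt b\,\zeta-\sqrt a\,z}{\sqrt{\sinh r}},$$
this map is $(X,\Xi)\mapsto(e^{-r}X,e^r\Xi)$, and $az^2+b\zeta^2=\frac12\sinh r\,(X^2+\Xi^2)$. A metaplectic conjugation thus turns $H$ into the oscillator appearing in $K$, and $U$ into a unimodular multiple of $T$.

To find this multiple, we test on the ground state $\psi_0=e^{-cz^2/2}$ of $H$, where $c=\sqrt{a/b}$. The expectation of $T$ in the ground state is positive. With $p=1-icL/2$, a Gaussian integral gives
$$\langle U\psi_0,\psi_0\rangle=\sqrt\pi\,p^{-1}(c/p-ia)^{-1/2},\qquad c/p-ia=-\frac{2bc}L\,\frac{\bar p}p .$$
This number has argument $\pi/2$. Hence $U$ is conjugate to $i^dT$. The even profiles correspond to the minus sign, and $\operatorname{Im}(e^{-i\vartheta}i^dT)=\operatorname{Re}(e^{-i(\vartheta-\vartheta_*)}T)$. The lemma follows. ∎

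*Proof of Theorem 1.4, part 1.* Let $E(s)$ be the lowest eigenvalue of $K(s)$. Since $T$ preserves positivity,
$$\langle K(s)\psi,\psi\rangle\ge\langle K(0)|\psi|,|\psi|\rangle\ge E(0)\|\psi\|^2 .$$
Suppose that both inequalities are equalities, with $\psi\ne0$. Then $|\psi|$ is a ground state of $K(0)$. It is a nonnegative supersolution for the oscillator plus a constant, so it is positive by the strong maximum principle. Equality in $|\nabla|\psi||\le|\nabla\psi|$ then forces $\psi$ to have constant phase. As $\langle T|\psi|,|\psi|\rangle>0$, we get $\cos s=1$.

Thus $E(0)$ is simple and $E(\pi)>E(0)$. By Lemma 5.1 and continuity, there is $\delta>0$ such that $e_1(\vartheta)<e_2(\vartheta)$ whenever $|\vartheta-\vartheta_*-n\pi|\le\delta$, and the ground state then has parity $(-1)^n$.

By Theorem 1.3, $\lambda_1$ is simple on the corresponding intervals for large $n$. Its eigenfunction is therefore even or odd, and it has the parity of its profile. The lowest even and the lowest odd eigenvalues of (1.1) are continuous in $\kappa$, and their order is reversed from one interval to the next. They must coincide somewhere in between. ∎

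*Proof of Theorem 1.4, part 2.* It suffices to argue along a subsequence. Normalize the eigenfunction $u$ by $\|Pu\|=1$, and let $\phi$ be its profile. It has the same parity in $z$ as $u$ has in $y$.

*Step 1: the trace on the diameter.* Choose $\psi\in\mathcal D$ of this parity with $\|\phi-\psi\|_{\mathcal H}\le\eta\le1$. Let $R=u-u^\psi$, with $r=2$ in Proposition 4.4. By (2.2), (4.10), (4.12) and the construction of $u^\psi$, for large $k$,
$$\|PR\|+k\|R\|\le C\eta,\qquad\|\partial_yR\|\le Ck^{-1/2},$$
with $C$ independent of $\eta$. In the even case,
$$\int|R(t,0)|^2dt\le2\|R\|\,\|\partial_yR\|\le C\eta k^{-3/2}.$$
In the odd case $R(t,0)=0$. Integrating $PR\,\partial_yR$ over $\{y>0\}$ gives
$$\int|\partial_yR(t,0)|^2dt\le2\|PR\|\,\|\partial_yR\|\le C\eta k^{-1/2}.$$

Let $Z(t)=k^{3/4}u(t,0)$ and $A(t)=\phi_t(0)$ in the even case. Let $Z(t)=k^{1/4}\partial_yu(t,0)$ and $A(t)=\partial_z\phi_t(0)$ in the odd case. The substitution $\sigma=\zeta^2/2$ in the Fourier representation of $\phi_t$ shows that $A$ is the Fourier transform of a nonzero function supported on a half-line. This function is in $L^1$ in the even case and in $L^2$ in the odd case, with norm at most $C\|\phi\|_{H^1}$.

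Hence $A\in L^2(0,L)$ depends continuously on $\phi$. It is also the boundary value of a nonzero function in a Hardy space, so $A\ne0$ almost everywhere. Letting $\eta\to0$, we obtain
$$Z=\tfrac L\pi\mathsf s_1\operatorname{Im}(e^{ikt}A)+o(1)\quad\text{in }L^2(0,L).$$

*Step 2: sign changes.* Fix an integer $M$ and cut $]0,L[$ into blocks of length $M\pi/k$. The averages of $\mathsf s_1A$ over the blocks converge to $\mathsf s_1A$ in $L^2$. So on all but $o(k)$ blocks, $Z$ is close, in relative $L^2$ norm, to a sinusoid of frequency $k$ and nonzero constant amplitude. It changes sign at least $M-2$ times on each such block. Since $M$ is arbitrary, there are points $t_1<\dots<t_m$, with $m\ge(1-o(1))kL/\pi$, at which $Z$ has alternating signs.

*Step 3: counting.* Let $\tilde u=u$ in the even case and $\tilde u=u/y$ in the odd case. This function is continuous in $\Omega$ and even in $y$. Label each $t_i$ by the nodal region of $\tilde u$ containing $(t_i,0)$.

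Consecutive labels differ. The pattern $a\ldots b\ldots a\ldots b$ cannot occur. Indeed, folding paths by $y\mapsto|y|$, we would get two disjoint paths in a closed half-plane with interlaced endpoints on its boundary. A word of length $m$ with these two properties uses at least $(m+1)/2$ letters, by an elementary induction. Each nodal region of $\tilde u$ contains a nodal region of $u$, and the result follows. ∎

## 6. Optimal domains

We have $\ell=k^{(N-1)/(N+1)}$ and $\rho^2=\ell/k$. For $A>0$, let $\Pi$ be the Fourier projection onto $\{||\xi|-k|\le A/\ell\}$. Then
$$\|u-\Pi u\|\le\frac{\ell}{Ak}\|Pu\|.\tag{6.1}$$

**Lemma 6.1.** *Given $A,\epsilon>0$, there is $c>0$ such that the following holds for large $k$. If $|E|\le1$ and $|E\cap T|\le c$ for every needle $T$, then $\|\Pi u\|_E\le\epsilon\|u\|$ for all $u\in L^2$.*

*Proof.* Dilate by the factor $k$ and put $R=k\ell$. Then $|E|\le R^{(N+1)/2}$, the needles have size $R\times(\sqrt R)^d$, and the shell has radius $1$ and thickness $2A/R$. After cutting $v=\Pi u$ into a bounded number of pieces and rotating, we may assume that $\hat v$ is supported in
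$$\big\{(\sqrt{1-|\eta|^2}+s,\eta):\eta\in I_0,\ |s|\le2A/R\big\},$$
where $I_0$ is a small cube centred at $0$. For a dyadic subcube $I$, let $v_I$ be the part of $v$ with $\eta\in I$.

Fix a large $K$ and a dyadic length $r_0$ comparable to $KR^{-1/2}$. Write $I\sim I'$ for non-adjacent cubes of the same size whose parents are adjacent. The Whitney decomposition reads
$$v^2=\sum_{r\ge r_0}\ \sum_{\substack{I\sim I'\\ \text{side }r}}v_Iv_{I'}+\sum_{\substack{I,I'\text{ equal or adjacent}\\ \text{side }r_0}}v_Iv_{I'} .$$

Take $\frac{N+2}N<p<\frac{N+1}{N-1}$ and put $\beta=\frac{N+1}p-(N-1)>0$. We apply (A4) for fixed $s,s'$ and integrate in these variables. For $I\sim I'$, this gives
$$\|v_Iv_{I'}\|_{L^p}\le CAR^{-1}r^{-\beta}\|v_I\|\,\|v_{I'}\| .$$
By Hölder's inequality,
$$\int_E|v_Iv_{I'}|\le CA(r\sqrt R)^{-\beta}\|v_I\|\,\|v_{I'}\| .$$
Each cube has a bounded number of partners. Summing, we find
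$$\|v\|_E^2\le CAK^{-\beta}\|v\|^2+C\sum_{\text{side }r_0}\|v_I\|_E^2 .$$

For $I$ of side $r_0$, the function $\hat v_I$ is supported in a box of size $C(A+K^2)R^{-1}\times(CKR^{-1/2})^d$. Hence $v_I=v_I*\Psi_I$, where $\Psi_I$ is an $L^1$-normalized Schwartz function adapted to a needle, with constants depending on $A$ and $K$. By the Cauchy–Schwarz inequality,
$$\|v_I\|_E^2\le C\|v_I\|^2\sup_{x'}\int_E|\Psi_I(x-x')|\,dx\le C_{A,K}\,c\,\|v_I\|^2 .$$
We choose first $K$ large and then $c$ small. ∎

*Proof of Theorem 1.5.* By (2.1), we may work with $\tilde\mu_1$.

On a needle, take $u=e^{ikt}a(t/\ell,y/\rho)$ with a fixed test function $a$. Then $\|Pu\|\le C(k/\ell)\|u\|$, which gives the upper bound.

For the lower bound, let $q=2(N+1)/(N-1)$. Integrating (A3) over the radii of the shell gives
$$\|\Pi u\|_{L^q}\le Ck^{\frac{N-1}{2N+2}}(A/\ell)^{1/2}\|u\|=CA^{1/2}\|u\| .$$
If $|\Omega|=1$ and $u\in H^2_0(\Omega)$, Hölder's inequality and (6.1) yield
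$$\|u\|\le CA^{1/2}\|u\|+\frac\ell{Ak}\|Pu\| .$$
Choosing $A$ small, we get $\tilde\mu_1\ge c\ell^{-2}$.

Now assume that $\mu_1\le M\ell^{-2}$, and let $u$ be a normalized first eigenfunction. By (2.1), $\|Pu\|\le2\sqrt M\,k/\ell$ for large $k$. By (6.1), we can fix $A$, depending only on $M$ and $\epsilon$, such that $\|u-\Pi u\|\le\epsilon/2$. Let $c$ be given by Lemma 6.1 for $A$ and $\epsilon/2$.

Starting from $\Omega$, remove needles one at a time, as long as some needle meets the remaining set in measure greater than $c$. The process stops after at most $1/c$ steps. On the remaining set $E$, Lemma 6.1 gives $\|u\|_E\le\epsilon$. Since $\epsilon<1$, at least one needle was removed. It meets $\Omega$ in measure greater than $c$, so $\operatorname{diam}\Omega\ge c\ell$. Any integer $n\ge1/c$ has the required properties. ∎

## Appendix: quoted results

**(A1) Semiclassical measures** [16, Ch. 5]. Let $u$ be bounded in $L^2(\mathbb R^N)$ as $k\to\infty$. Along a subsequence, there is a nonnegative measure $m$ on $\mathbb R^{2N}$ such that, for all $a\in C_c^\infty$,
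$$\langle a^w(x,D/k)u,u\rangle\to\int a\,dm,\qquad\|a^w(x,D/k)u\|^2\to\int|a|^2dm .$$
If no mass escapes to infinity in $x$ or in $D/k$, the projection of $m$ on the $x$ variable is the weak limit of $|u|^2dx$.

**(A2) Egorov's theorem and the sharp Gårding inequality** [16, Chs. 11 and 4]. Let $g$ be smooth and constant outside a compact set, and let $\hat v$ be supported in $|\eta|\le k/4$. Let $a$ be a symbol, bounded with all its derivatives, which equals $g(y+L\eta/\sqrt{1-|\eta|^2})$ for $|\eta|\le1/2$. Then
$$\int g\,|e^{iL\tau}v|^2dy=\langle a^w(y,D_y/k)v,v\rangle+O(k^{-1})\|v\|^2 .$$
If a symbol $a\ge0$ is bounded with all its derivatives, then $a^w(y,D_y/k)\ge-C/k$.

**(A3) The Stein–Tomas inequality** [13, Ch. IX]. Let $\sigma_k$ be the surface measure on the sphere of radius $k$, and let $q=2(N+1)/(N-1)$. Then
$$\|\widehat{g\,d\sigma_k}\|_{L^q}\le Ck^{\frac{N-1}{2N+2}}\|g\|_{L^2(\sigma_k)} .$$

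**(A4) Tao's bilinear restriction theorem** [14], for elliptic surfaces and in the rescaled form of [15]. Let $\mathcal Eg(t,y)=\int e^{i(t\sqrt{1-|\eta|^2}+y\cdot\eta)}g(\eta)\,d\eta$. Let $g,g'$ be supported in subcubes of a small cube $I_0$ centred at $0$, of side $r$ and at distance comparable to $r$. For $p>(N+2)/N$,
$$\|\mathcal Eg\,\mathcal Eg'\|_{L^p(\mathbb R^N)}\le Cr^{N-1-\frac{N+1}p}\|g\|\,\|g'\| .$$
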